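\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={5.8in,9.3in},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Decaying chaotic potentials and mobility edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study discrete Schr\"odinger operators on the half-line whose potential is $n^{-\alpha}$ times a H\"older function sampled along an orbit of the doubling map, or of another uniformly hyperbolic system.
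We determine the spectral type for every fixed boundary condition and almost every orbit.
In the band it is absolutely continuous for $\alpha>1/2$ and pure point for $\alpha<1/2$.
For $\alpha=1/2$ the power spectrum of the sampled function locates the mobility edges between pure point and singular continuous spectrum, and gives the local dimension of the spectral measure.
The proof replaces spectral averaging by approximate martingales, obtained from Poisson equations for step approximations of the potential.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with Schr\"odinger operators
\begin{equation}\label{e:H}
(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n),\qquad u(0)=0,
\end{equation}
on $\ell^2(\{1,2,\ldots\})$, for which $V$ is a chaotic signal with a decaying amplitude.
The basic example is
\begin{equation}\label{e:doubling}
V(n)=n^{-\alpha}f(2^nx \bmod 1),
\end{equation}
with $\alpha>0$, $x\in[0,1)$ and, for instance, $f(x)=\lambda\cos 2\pi x$.
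As $V$ tends to zero, the essential spectrum is $[-2,2]$.
The problem is to find the spectral type inside this band.

If the numbers $f(2^nx \bmod 1)$ are replaced by independent, identically distributed, centered and bounded random variables with a density, the answer is classical.
The spectrum in $(-2,2)$ is absolutely continuous for $\alpha>1/2$ and pure point for $\alpha<1/2$.
For $\alpha=1/2$ and small variance it is singular continuous in the middle of the band and pure point near its ends.
This is due to Simon \cite{sim82}, Delyon, Simon and Souillard \cite{dss85}, and Kiselev, Last and Simon \cite{kls98}; the last paper also computes the local dimension.
See \cite{bmt20} for a review, and \cite{ku88} for continuum potentials driven by a diffusion.

Potentials generated by hyperbolic dynamics have long been expected to behave like random ones, see \cite{dam06}.
Without decay this has been confirmed in many cases.
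Chulaevsky and Spencer \cite{cs95} found the Lyapunov exponent at weak coupling (see also \cite{ssb07}), Bourgain and Schlag \cite{bs00} proved localization away from the center and the ends of the band, and Avila, Damanik and Zhang \cite{adz24} proved localization throughout the spectrum for small or locally constant sampling functions.
With decay, Chulaevsky and Nakano \cite{cn16} obtained clock statistics for correlated and dynamically defined potentials in the range $\alpha>1/2$.
To our knowledge, the spectral type of \eqref{e:H}, \eqref{e:doubling} has remained open for $\alpha\le 1/2$, also for the cosine.

There are two obstacles.
The proofs of point spectrum for decaying random potentials vary single values of $V$ continuously while the others stay fixed.
This cannot be done in \eqref{e:doubling}, where the entire potential is a function of one number.
The substitute used in \cite{bs00,adz24}, the elimination of double resonances, rests on a positive Lyapunov exponent and on exponentially small large deviations.
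At $\alpha=1/2$, both the growth of solutions and the probability of deviations follow power laws.
In this paper we solve the problem, for all $\alpha>0$ and all nonconstant H\"older functions $f$.

\subsection{The class of potentials}

Let $\sigma:\Omega\to\Omega$ be a topologically mixing two-sided subshift of finite type.
Let $\nu$ be the Gibbs measure of a H\"older continuous function on $\Omega$, and write $\EE$ for integration with respect to $\nu$.

\begin{definition}\label{d:class}
A decaying chaotic potential is a family
\[
V_\omega(n)=n^{-\alpha}f(\sigma^n\omega)+w(n),\qquad n\ge1,\ \omega\in\Omega,
\]
where
\begin{enumerate}
\item $\alpha>0$;
\item $f:\Omega\to\mathbb{R}$ is H\"older continuous and not constant;
\item $w$ is a real summable sequence that does not depend on $\omega$.
\end{enumerate}
\end{definition}

We write $H_\omega$ for the operator \eqref{e:H} with potential $V_\omega$, and $\mu_\omega$ for the spectral measure of its cyclic vector $\delta_1$.

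\begin{remark}
By symbolic coding, the definition covers \eqref{e:doubling} with Lebesgue measure, as well as mixing Anosov diffeomorphisms with Gibbs measures; see Appendix~\ref{a:maps}.
The function $f$ need not be small or have mean zero.
Changing the boundary condition amounts to changing $w(1)$.
The exceptional null sets below depend on $w$.
This is unavoidable, because for a given potential a generic boundary condition leaves no eigenvalues in the band \cite{dms94}.
\end{remark}

The results are expressed through the power spectrum
\[
S(t)=\sum_{j\in\mathbb{Z}}\Cov(f,f\circ\sigma^j)\,e^{ijt}.
\]
Correlations decay exponentially, so $S$ is real analytic.
It is nonnegative and not identically zero.
For $E=2\cos k$ with $0<k<\pi$, put
\begin{equation}\label{e:gamma}
\gamma(E)=\frac{S(2k)}{8\sin^2k}=\frac{S(2k)}{2(4-E^2)}.
\end{equation}
This is the coefficient that appears in the weak coupling Lyapunov exponent \cite{cs95,pf92}.
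It has finitely many zeros, and the set $\{\gamma=1/2\}$ is either finite or all of $(-2,2)$.

\subsection{Critical decay}

We begin with the exponent at which different spectral types coexist.

\begin{theorem}\label{t:critical}
Let $\alpha=1/2$. For $\nu$-almost all $\omega$, the following holds on $(-2,2)\setminus\{0\}$.
\begin{enumerate}
\item $\mu_\omega$ is pure point on $\{\gamma>1/2\}$.
\item $\mu_\omega$ is purely singular continuous on $\{\gamma\le1/2\}$.
\item For $\mu_\omega$-almost all $E$, the solution of $H_\omega u=Eu$ with $u(0)=0$, $u(1)=1$ satisfies
\[
\big(u(n)^2+u(n-1)^2\big)^{1/2}=n^{-\gamma(E)+o(1)},
\]
and
\[
\lim_{r\to0}\frac{\log\mu_\omega([E-r,E+r])}{\log r}=\max\{1-2\gamma(E),0\}.
\]
\end{enumerate}
\end{theorem}

For $V(n)=\lambda n^{-1/2}\cos(2\pi2^nx)$ and $0<\lambda^2<8$, the mobility edges are $\pm\sqrt{4-\lambda^2/2}$.
Correlations allow phase diagrams that do not occur for independent variables.
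Any finite symmetric subset of $(-2,2)\setminus\{0\}$ is the set of mobility edges for some trigonometric polynomial $f$ in \eqref{e:doubling}; see Example~\ref{x:edges}.

\subsection{General decay rates}

Let $J=\max\{1,\lfloor1/\alpha\rfloor\}$, so that $(J+1)\alpha>1$.
Define the finite set of resonant energies
\[
\Res=\{2\cos(\pi j/p)\;;\;1\le j<p\le J\}.
\]
It is empty for $\alpha>1/2$ and equals $\{0\}$ for $\alpha=1/2$.
We call an interval \emph{admissible} if it is compact and contained in $(-2,2)\setminus\Res$.

\begin{theorem}\label{t:slow}
Let $0<\alpha<1/2$.
For $\nu$-almost all $\omega$, the operator $H_\omega$ has pure point spectrum, and each eigenfunction $u$ with eigenvalue $E\in(-2,2)\setminus\Res$ satisfies
\[
\lim_{n\to\infty}\frac{\log\big(u(n)^2+u(n-1)^2\big)^{1/2}}{n^{1-2\alpha}}=-\frac{\gamma(E)}{1-2\alpha}.
\]
If $I$ is admissible and $0<\kappa<\min_I\gamma/(2-4\alpha)$, there is $C>0$ such that for all $l,n\ge1$,
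\begin{equation}\label{e:dyn}
\EE\Big(\sup_{t\in\mathbb{R}}\big|\langle\delta_n,e^{-itH_\omega}\chi_I(H_\omega)\delta_l\rangle\big|\Big)\le Ce^{-\kappa|n^{1-2\alpha}-l^{1-2\alpha}|}.
\end{equation}
\end{theorem}

The remaining range is the easiest one.

\begin{theorem}\label{t:fast}
Let $\alpha>1/2$. For $\nu$-almost all $\omega$, the measure $\mu_\omega$ is purely absolutely continuous on $(-2,2)$.
\end{theorem}

We do not decide whether the finitely many energies in $\Res\cup\{-2,2\}$ are eigenvalues.

\subsection{Methodology}

Let $R_n$ be the Pr\"ufer amplitude of the solution with $u(0)=0$, $u(1)=1$, and let $A_n=\sum_{j=1}^{n-1}j^{-2\alpha}$.
By a formula that goes back to Carmona \cite{car83}, $\mu_\omega$ is the limit on $(-2,2)$ of the measures $\pi^{-1}\sin k\,R_n^{-2}\,dE$.
We prove that
\[
\EE(R_n^q)\approx\exp\big(\tfrac12q(q+2)\gamma(E)A_n\big).
\]
The exponent vanishes at $q=-2$.
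The main point is that at this value all higher order corrections vanish too, so that $R_n^{-2}$ behaves as a martingale up to bounded factors.
Consequently, integrals against $\nu(d\omega)\mu_\omega(dE)$ of quantities determined by the first $n$ sites are bounded by integrals against $R_n^{-2}\,\nu(d\omega)\,dE$.
Under the latter measure $\log R_n$ has drift $-\gamma(E)A_n$.
The decay of generalized eigenfunctions thus follows from estimates at a fixed energy.

This change of measure is that of Kahane and Peyri\`ere \cite{kp76}.
For independent, rotation invariant Verblunsky coefficients the analogous approximations of the spectral measure form an exact martingale; see for instance \cite{cn19}.
Here the martingale has to be constructed.
We replace $f$, on the sites between $l$ and $2l$, by a step function on cylinders of length of order $\log l$.
We then correct $R_n^q$ by solutions of Poisson equations, in the manner of Gordin \cite{gor69}.
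Step approximations on finer and finer Markov partitions, with Poisson solutions that grow linearly in the depth, are used by Homburg and Rabodonandrianandraina \cite[Appendix~D]{hr18} for walks driven by the doubling map.
We need a twisted version of their bound, iterated $J$ times as in weak disorder expansions \cite{ck90}.
It is proved in Appendix~\ref{a:poisson}.

\section{Approximation by step potentials}\label{s:approx}

From now on $E=2\cos k$ lies in an admissible interval $I$.
Constants $C$, and those implicit in $O(\cdot)$, may depend on $I$ and on the data in Definition~\ref{d:class}.
They are uniform in $E\in I$.

For a nonzero real solution of $u(n+1)+u(n-1)+V_\omega(n)u(n)=Eu(n)$, define Pr\"ufer variables, as in \cite{kls98,pf92}, by
\[
\zeta_n=e^{ik}u(n)-u(n-1),\qquad R_n=|\zeta_n|,\qquad \varphi_n=2\arg\zeta_n\in\mathbb{R}/2\pi\mathbb{Z}.
\]
Then $R_n^2$ is comparable to $u(n)^2+u(n-1)^2$.
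With $v_n=V_\omega(n)/\sin k$ and $b(\varphi)=\frac i2(1-e^{-i\varphi})$, the equation for $u$ reads
\begin{equation}\label{e:prufer}
\zeta_{n+1}=e^{ik}(\zeta_n-v_n\im\zeta_n)=e^{ik}\zeta_n\big(1+v_nb(\varphi_n)\big).
\end{equation}
The map $\zeta_n\mapsto\zeta_{n+1}$ is real linear with determinant one.
Hence the induced circle map $\varphi_n\mapsto\varphi_{n+1}=\Phi_{v_n}(\varphi_n)$ satisfies
\begin{equation}\label{e:jac}
\Phi_v(\varphi)=\varphi+2k+2\arg(1+vb(\varphi)),\qquad \Phi_v'=|1+vb|^{-2}\le(1+|v|)^2.
\end{equation}
For $q\in\mathbb{R}$ and a function $h$ on the circle, put
\begin{equation}\label{e:K}
K_vh=|1+vb|^q\;h\circ\Phi_v .
\end{equation}
Thus $R_{n+1}^q\,h(\varphi_{n+1})=R_n^q\,(K_{v_n}h)(\varphi_n)$.

We say that a solution is \emph{started at $l$} if $\zeta_l$ has modulus one and does not depend on $\omega$.
The Dirichlet solution, given by $u(0)=0$ and $u(1)=1$, is started at $1$.

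Fix $\vartheta\in(0,1)$ such that $|f(\omega)-f(\omega')|\le C\vartheta^t$ whenever $\omega_i=\omega_i'$ for $|i|\le t$.
We take $\vartheta$ close enough to $1$ for the facts about $\nu$ recalled in Appendix~\ref{a:poisson} to hold.
Let $\cF_n$ be the $\sigma$-algebra generated by the symbols $\omega_i$, $i\le n$.
Since $f$ may depend on future symbols, the Pr\"ufer variables are not adapted to this filtration.
They have the following weaker property.

\begin{definition}
A continuous function $X$ on $\Omega$, with values in the line or the circle, is $n$-regular with constant $L$ if
\[
\operatorname{dist}(X(\omega),X(\omega'))\le L\vartheta^t
\]
whenever $t\ge0$ and $\omega_i=\omega_i'$ for all $i\le n+t$.
\end{definition}

Such a function is also $n'$-regular for $n'\ge n$, with constant $L\vartheta^{n'-n}$.
It lies within $L\vartheta^m$ of an $\cF_{n+m}$-measurable function, obtained by replacing the symbols after position $n+m$ by a fixed allowed continuation of $\omega_{n+m}$.

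\begin{lemma}\label{l:regular}
There is $L_0$ such that for every solution started at a site $l$, and every $n\ge l$, the functions $\varphi_n$ and $\log R_n$ are $n$-regular with constant $L_0$.
\end{lemma}

\begin{proof}
Let $\omega,\omega'$ agree up to position $n+t$.
For $j\le n$ we have $|v_j(\omega)-v_j(\omega')|\le C\vartheta^{n+t-j}$.
Let $d_j$ be the distance between $\varphi_j(\omega)$ and $\varphi_j(\omega')$.
Then $d_l=0$, and by \eqref{e:jac},
\[
d_{j+1}\le(1+\epsilon_j)d_j+C\vartheta^{n+t-j}
\]
for a deterministic sequence $\epsilon_j\to0$.
Choose $\epsilon>0$ with $(1+\epsilon)\vartheta<1$.
A product of $p$ consecutive factors $1+\epsilon_j$ is at most $C(1+\epsilon)^p$.
Therefore
\[
d_j\le C\sum_{i<j}(1+\epsilon)^{j-i}\vartheta^{n+t-i}\le C\vartheta^{n+t-j}.
\]
It follows that the values of $\log|1+v_jb(\varphi_j)|$ at $\omega$ and $\omega'$ also differ by at most $C\vartheta^{n+t-j}$.
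Summing over $j<n$ gives the claim for $\log R_n$.
\end{proof}

For $m\ge1$, pick a point in each cylinder defined by the symbols $\omega_{-m},\ldots,\omega_m$.
Let $f_m$ be the step function whose value on that cylinder is the value of $f$ at the chosen point.
Then
\begin{equation}\label{e:step}
\|f-f_m\|_\infty\le C\vartheta^m .
\end{equation}
The functions $f_m$ are uniformly H\"older, so their correlations decay exponentially, uniformly in $m$.
By \eqref{e:step}, each correlation of $f_m$ differs from that of $f$ by $O(\vartheta^m)$.
The power spectrum $S_m$ of $f_m$ therefore satisfies
\begin{equation}\label{e:Sm}
\|S-S_m\|_\infty\le Cm\vartheta^m .
\end{equation}

\section{Average growth of solutions}

The next proposition is the central estimate.
The weight $W$ in it takes the place of conditioning on the past.
Recall that $A_n=\sum_{j=1}^{n-1}j^{-2\alpha}$.

\begin{proposition}\label{p:moment}
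There is $\beta>0$ with the following property.
Let $L,Q>0$, $|q|\le Q$ and $1\le l\le n$.
Consider a solution started at a site not larger than $l$, and a function $W>0$ such that $\log W$ is $l$-regular with constant $L$.
Then
\begin{equation}\label{e:moment}
\log\frac{\EE\big(W\,(R_n/R_l)^q\big)}{\EE(W)}
=\frac{q(q+2)}2\,\gamma(E)(A_n-A_l)+O(\eta_l)+O\Big(\sum_{j=l}^{n-1}j^{-5\alpha/2}\Big),
\end{equation}
where $\eta_l=l^{-\beta}+\sum_{j\ge l}|w(j)|$.
If $q=-2$, the last term is absent.
The implicit constants may depend on $L,Q$, but not on $q,l,n,W$ or the solution.
\end{proposition}

\begin{proof}
In the first two parts we assume that $n\le2l$ and that $l\ge l_*$ for a large constant $l_*$.
Put
\[
m=\lceil3\log l/|\log\vartheta|\rceil,\qquad a_j=j^{-\alpha},\qquad F=f_m/\sin k .
\]
Then $\vartheta^m\le l^{-3}$, and $a_jm$ is small for $j\ge l$.
Let $h_a$ and $\Lambda(a)$ be given by Lemma~\ref{l:corrector}.
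Since $l_*$ is large, $1/2\le h_{a_j}\le2$.
For $l\le j\le n$ define
\[
Y_j=W\,(R_j/R_l)^q,\qquad Z_j=\EE\big(Y_j\,h_{a_j}(\sigma^j\omega,\varphi_j)\big).
\]
By Lemma~\ref{l:regular}, $\log Y_j$ is $j$-regular with constant $L+2QL_0$.

\medskip
\noindent{\sc Part 1 (One step).}
By \eqref{e:K},
\[
Z_{j+1}=\EE\Big(Y_j\,\big(K_{v_j}h_{a_{j+1}}(\sigma^{j+1}\omega,\cdot)\big)(\varphi_j)\Big).
\]
The factor multiplying $Y_j$ is bounded away from zero and infinity, and is uniformly Lipschitz in $(v_j,\varphi_j)$.
We make three replacements in this expression.
\begin{itemize}
\item Replace $h_{a_{j+1}}$ by $h_{a_j}$. By \eqref{e:hbounds}, the relative error is $O(mj^{-1-\alpha})$.
\item Replace $v_j$ by $a_jF(\sigma^j\omega)$. By \eqref{e:step}, the relative error is $O(\vartheta^m+|w(j)|)$.
\item Replace $\log Y_j$ and $\varphi_j$ by $\cF_{j+m}$-measurable approximations. The relative error is $O(\vartheta^m)$.
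\end{itemize}
Now everything is $\cF_{j+m}$-measurable, except for the coefficients of the trigonometric polynomial $h_{a_j}(\sigma^{j+1}\omega,\cdot)$.
Conditioning on $\cF_{j+m}$ turns this polynomial into $(Ph_{a_j})(\sigma^j\omega,\cdot)$, with $P$ as in \eqref{e:P}.
Apply \eqref{e:eigen} and undo the third replacement.
We obtain
\begin{equation}\label{e:onestep}
\frac{Z_{j+1}}{Z_j}=\Lambda(a_j)+O\big((a_jm)^{J+1}+mj^{-1-\alpha}+\vartheta^m+|w(j)|\big).
\end{equation}

\medskip
\noindent{\sc Part 2 (One dyadic block).}
We have $(J+1)\alpha>1$ and $m=O(\log l)$.
So the errors in \eqref{e:onestep}, summed over $l\le j<n$, are
\[
O\Big(l^{-\beta}+\sum_{j=l}^{n-1}|w(j)|\Big)
\]
for a small $\beta>0$ that depends only on $\alpha$.
By \eqref{e:hbounds}, we also have $Z_j=\EE(Y_j)(1+O(l^{-\beta}))$.
Up to these errors, the left hand side of \eqref{e:moment} is thus $\sum_{j=l}^{n-1}\log\Lambda(a_j)$.

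If $q=-2$, this sum is zero.
If $J=1$ it is zero as well, and then $A_n-A_l=O(l^{1-2\alpha})$ can be absorbed in $O(l^{-\beta})$.
If $J\ge2$, then \eqref{e:Lambda} and \eqref{e:Sm} give
\[
\log\Lambda(a_j)=\tfrac12q(q+2)\gamma(E)a_j^2+O(a_j^3m^3+m\vartheta^m),
\]
where $a_j^3m^3=O(j^{-5\alpha/2})$.
This proves \eqref{e:moment} for one block, with the sum of the $|w(j)|$ restricted to that block.

\medskip
\noindent{\sc Part 3 (Arbitrary intervals).}
For $l\ge l_*$, cut $[l,n]$ at the points $l'=2^il$.
Apply Part~2 to each block with the weight $W(R_{l'}/R_l)^q$.
The logarithm of this weight is $l'$-regular with constant $L+2QL_0$, which does not depend on $i$.
Adding the results gives \eqref{e:moment}.

If $l<l_*$, the sites before $l_*$ change the quotient in \eqref{e:moment} by a factor that is bounded away from zero and infinity.
Since $\eta_l\ge l_*^{-\beta}$, this is covered by $O(\eta_l)$.
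\end{proof}

\section{Averaged spectral measures}

In the rest of the main text, $\zeta_n$ and $R_n$ refer to the Dirichlet solution.
Let
\[
\rho(d\omega,dE)=\nu(d\omega)\,\mu_\omega(dE).
\]
The following lemma is the discrete form of Carmona's formula \cite{car83}.

\begin{lemma}\label{l:carmona}
Let $\mu^{N}_\omega$ be the spectral measure obtained by setting $V_\omega(n)=0$ for $n\ge N$.
Then $\mu^N_\omega\to\mu_\omega$ weakly, and on $(-2,2)$,
\[
\mu^N_\omega(dE)=\frac{\sin k}{\pi R_N^2}\,dE .
\]
\end{lemma}

\begin{proof}
The truncated operators converge in norm, which gives the weak convergence.
Let $\psi$ solve the truncated equation, with $\psi(n)=e^{-ikn}$ for $n\ge N-1$.
The Wronskian of $\psi$ and the Dirichlet solution is constant, whence $|\psi(0)|=R_N>0$.
The Borel transform of $\mu_\omega^N$ therefore extends continuously from the upper half plane to $(-2,2)$, with value $-\psi(1)/\psi(0)$.
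The Wronskian of $\psi$ and $\bar\psi$ is constant as well, so the imaginary part of this value is $\sin k/|\psi(0)|^2$.
\end{proof}

The next proposition is our replacement for spectral averaging.

\begin{proposition}\label{p:average}
Let $G:\Omega\times I\to(0,\infty)$ be continuous.
Assume that $\log G(\cdot,E)$ is $n$-regular with constant $L$ for each $E\in I$.
Then
\begin{equation}\label{e:average}
\int_{\Omega\times I}G\,d\rho\le C\int_I\EE\big(G\,R_n^{-2}\big)\,dE,
\end{equation}
where $C$ may depend on $L$ but not on $n$ or $G$.
In particular, $\EE(\mu_\omega)$ has a locally bounded density on $(-2,2)\setminus\Res$.
\end{proposition}

\begin{proof}
Let $U\subset I$ be an open interval.
The function $G\chi_U$ is lower semicontinuous.
By Lemma~\ref{l:carmona} and Fatou's lemma,
\[
\int_{\Omega\times U}G\,d\rho\le\liminf_{N\to\infty}\int_U\EE\big(GR_N^{-2}\big)\,dE .
\]
Apply Proposition~\ref{p:moment} to the sites from $n$ to $N$, with $q=-2$ and $W=GR_n^{-2}$.
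It gives $\EE(GR_N^{-2})\le C\,\EE(GR_n^{-2})$ for all $N\ge n$.
This proves \eqref{e:average} with $U$ in place of $I$.

Taking $G=1$ and $n=1$ yields $\EE(\mu_\omega(U))\le C|U|$.
As $I$ is an arbitrary admissible interval, the last statement follows.
So the endpoints of $I$ carry no mass, and \eqref{e:average} holds for $I$ itself.
\end{proof}

We can now identify the behavior of the Dirichlet solution at spectrally typical energies.

\begin{proposition}\label{p:decay}
Let $\alpha\le1/2$.
Let $(n_r)$ be an increasing sequence such that $\sum_re^{-\epsilon A_{n_r}}<\infty$ for every $\epsilon>0$.
Then for $\rho$-almost all $(\omega,E)$ with $E\in(-2,2)\setminus\Res$,
\[
\lim_{r\to\infty}\frac{\log R_{n_r}}{A_{n_r}}=-\gamma(E).
\]
\end{proposition}

\begin{proof}
Countably many admissible intervals cover $(-2,2)\setminus\Res$, so it suffices to treat one of them.
For $s\in\mathbb{R}$ and $\epsilon>0$ let
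\[
G_n=R_n^s\exp\Big(-\big(\tfrac12s(s-2)\gamma(E)+\epsilon\big)A_n\Big).
\]
Use Proposition~\ref{p:average}, followed by Proposition~\ref{p:moment} with $q=s-2$, $l=1$ and $W=1$.
Since $\sum_{j<n}j^{-5\alpha/2}=o(A_n)$, we find
\[
\int_{\Omega\times I}G_n\,d\rho\le Ce^{-\epsilon A_n/2}.
\]
Hence $\sum_rG_{n_r}<\infty$ almost everywhere, and
\[
\limsup_{r\to\infty}\;s\Big(\frac{\log R_{n_r}}{A_{n_r}}+\gamma(E)\Big)\le\tfrac12s^2\gamma(E)+\epsilon .
\]
Take $s=\pm1/j$ and $\epsilon=1/j^2$, and let $j\to\infty$.
\end{proof}

\section{Spectral type: critical decay}

Throughout this section $\alpha=1/2$.
Then $A_n-A_l=\log(n/l)+O(1/l)$, and the errors in \eqref{e:moment} tend to zero as $l\to\infty$, uniformly in $n$.
Let $\tilde u$ be the solution with $\tilde u(0)=1$, $\tilde u(1)=0$, and let $\tilde\zeta_n$ be its Pr\"ufer variable.

\begin{lemma}\label{l:power}
For $\rho$-almost all $(\omega,E)$ with $E\in(-2,2)\setminus\{0\}$,
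\[
R_n=n^{-\gamma(E)+o(1)},\qquad|\tilde\zeta_n|=n^{\gamma(E)+o(1)} .
\]
\end{lemma}

\begin{proof}
Let $T(n,l)$ be the real linear map that propagates \eqref{e:prufer} from site $l$ to site $n$.
Take $l\le n\le2l$.
Let $R_n'$ be the amplitude of the solution started at $l$ with value $1$, or with value $i$.
For $s>0$, the Cauchy--Schwarz inequality and Proposition~\ref{p:moment} give
\[
\EE\big((R_n')^sR_n^{-2}\big)
\le\EE\big(R_l^{-2}(R_n')^{2s}\big)^{1/2}\,\EE\big(R_l^{-2}(R_n/R_l)^{-4}\big)^{1/2}
\le C_s\,\EE(R_l^{-2}),
\]
and $\EE(R_l^{-2})$ is bounded.
By Proposition~\ref{p:average}, the integrals $\int_{\Omega\times I}\|T(n,l)\|^s\,d\rho$ are bounded for $l\le n\le 2l$.
Consequently
\[
\sum_r4^{-r}\sum_{n=2^r}^{2^{r+1}}\|T(n,2^r)\|^s<\infty
\]
almost everywhere.
Since $s$ can be any positive integer,
\begin{equation}\label{e:block}
\max_{2^r\le n\le2^{r+1}}\|T(n,2^r)\|=2^{o(r)} .
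\end{equation}
The inverse of $T(n,l)$ has the same norm as $T(n,l)$, because the determinant is one.
Proposition~\ref{p:decay} with $n_r=2^r$, together with \eqref{e:block}, now proves the claim for $R_n$.

Write $\tilde\zeta_n/\zeta_n=x_n+iy_n$.
The quantity $\im(\tilde\zeta_n\bar\zeta_n)$ is constant and equal to $\sin k$, so $y_n=R_n^{-2}\sin k$.
This gives $|\tilde\zeta_n|\ge R_n^{-1}\sin k$, which is the required lower bound.
For $l=2^r\le n\le2l$ we have $\tilde\zeta_n=x_l\zeta_n+y_lT(n,l)(i\zeta_l)$, and hence
\[
\big|\tilde\zeta_n/\zeta_n-x_l\big|\le\frac{\|T(n,l)\|}{R_lR_n}=l^{2\gamma(E)+o(1)} .
\]
Summing over the dyadic blocks gives $|\tilde\zeta_n/\zeta_n|\le n^{2\gamma(E)+o(1)}$, which is the upper bound.
\end{proof}

Lemma~\ref{l:power} decides whether $u$ is square summable, unless $\gamma(E)=1/2$.
That case needs a finer argument, since $\log(\sqrt nR_n)$ then has no drift.

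\begin{lemma}\label{l:border}
For $\rho$-almost all $(\omega,E)$ with $E\in(-2,2)\setminus\{0\}$ and $\gamma(E)=1/2$, we have $\sum_nR_n^2=\infty$.
\end{lemma}

\begin{proof}
If $\{\gamma=1/2\}$ is finite, the set of pairs in question is null by Proposition~\ref{p:average}.
So assume $\gamma\equiv1/2$, and fix an admissible interval $I$.

Put $X_n=\log(\sqrt nR_n)$. By \eqref{e:prufer}, $|X_n|\le C\sqrt n$.
Let $\psi:\mathbb{R}\to[1/2,1]$ be a Lipschitz function that equals $1$ on $(-\infty,-1]$ and $1/2$ on $[0,\infty)$.
Choose integers $N_i$ with $N_1$ large and $N_{i+1}\ge2N_i\exp(4N_i^2)$.
For any choice of integers $n_i\in[N_i,2N_i)$, set
\[
G_i=\prod_{j\le i}\psi(X_{n_j}),\qquad W_i=G_iR_{n_i}^{-2}.
\]
Since $\sum_{j\le i}\vartheta^{n_i-n_j}\le1/(1-\vartheta)$, the logarithms of $G_i$ and $W_i$ are $n_i$-regular with a fixed constant.

Write $l=n_i$, $n=n_{i+1}$ and $t=\sqrt{\log(n/l)}$, so that $t\ge l$.
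Consider the variable $Y=(X_n-X_l)/t$ under the probability measure proportional to $W_i(R_n/R_l)^{-2}\,\nu$.
Apply \eqref{e:moment} with $q=-2+s/t$ and with $q=-2$.
For each fixed $s$, the mean of $e^{sY}$ is then $\exp(s^2/4+o(1))$ as $N_1\to\infty$, uniformly in $i$, $E$ and the choice of the $n_j$.
So $Y$ is asymptotically normal with mean zero and variance $1/2$.
There is therefore $c>0$ such that, for $N_1$ large, the event $Y\ge1$ has probability at least $4c$.
On this event $X_n\ge l-C\sqrt l\ge0$, so $\psi(X_n)=1/2$.
Using \eqref{e:moment} with $q=-2$ once more, we get for large $N_1$ that
\[
\EE(W_{i+1})\le(1-2c)\,\EE\big(W_i(R_n/R_l)^{-2}\big)\le(1-c)\,\EE(W_i).
\]
By Proposition~\ref{p:average}, $\int_{\Omega\times I}G_i\,d\rho\to0$.
Thus, for each choice of $(n_i)$ and $\rho$-almost all $(\omega,E)\in\Omega\times I$, we have $X_{n_i}>-1$ for infinitely many $i$.

Now choose the $n_i$ independently and uniformly at random in $[N_i,2N_i)$.
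If $(\omega,E)$ satisfies $\sum_nR_n^2<\infty$, then $\sum_in_iR_{n_i}^2$ has mean at most $2\sum_nR_n^2$.
In that case $X_{n_i}\to-\infty$ for almost every choice.
By Fubini's theorem, such pairs $(\omega,E)$ form a $\rho$-null subset of $\Omega\times I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:critical}]
Fix $\omega$ such that the conclusions of Lemmas~\ref{l:power} and~\ref{l:border} hold for $\mu_\omega$-almost all $E\in(-2,2)\setminus\{0\}$.
By Proposition~\ref{p:average}, we may also assume that the zeros of $\gamma$ in this set carry no mass.

The eigenvalues of $H_\omega$ are the atoms of $\mu_\omega$.
In $(-2,2)$ they are the energies at which $\sum_nR_n^2<\infty$.
By the two lemmas, $\mu_\omega$-almost every $E\ne0$ with $\gamma(E)>1/2$ is an eigenvalue, and no $E\ne0$ with $\gamma(E)\le1/2$ is an atom.
This proves (1), the continuity in (2), and the dimension formula on $\{\gamma>1/2\}$.
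The asymptotics of $u$ in (3) are given by Lemma~\ref{l:power}.

It remains to compute the dimension at a typical $E$ with $0<\gamma=\gamma(E)\le1/2$.
Let $M(z)=\int(x-z)^{-1}\mu_\omega(dx)$.
Let $\|u\|_N^2=\sum_{n=1}^Nu(n)^2$, interpolated linearly for real $N$.
The Jitomirskaya--Last inequality \cite[Theorem~1.1]{jl99} states that if $\|u\|_N\|\tilde u\|_N=1/(2\epsilon)$, then
\[
5-\sqrt{24}<|M(E+i\epsilon)|\,\frac{\|u\|_N}{\|\tilde u\|_N}<5+\sqrt{24}.
\]
By Lemma~\ref{l:power}, $\|u\|_N=N^{1/2-\gamma+o(1)}$ and $\|\tilde u\|_N=N^{1/2+\gamma+o(1)}$.
So $N=\epsilon^{-1+o(1)}$ and
\begin{equation}\label{e:M}
|M(E+i\epsilon)|=\epsilon^{-2\gamma+o(1)} .
\end{equation}

Write $B_r=[E-r,E+r]$.
On the one hand,
\[
\mu_\omega(B_r)\le2r\im M(E+ir)\le r^{1-2\gamma+o(1)}.
\]
On the other hand, summing this bound over dyadic annuli gives
\[
|M(E+i\epsilon)|\le\frac{\mu_\omega(B_r)}{\epsilon}+\int_{\mathbb{R}\setminus B_r}\frac{\mu_\omega(dx)}{|x-E|}
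\le\frac{\mu_\omega(B_r)}{\epsilon}+r^{-2\gamma+o(1)} .
\]
Take $\epsilon=r^{1+\delta}$ with $\delta>0$.
By \eqref{e:M} and $\gamma>0$, the last term is negligible compared with the left hand side.
Hence $\mu_\omega(B_r)\ge r^{(1+\delta)(1-2\gamma)+o(1)}$.
Letting $\delta\to0$ shows that the local dimension is $1-2\gamma$.

In particular, $\mu_\omega(B_r)/r\to\infty$ at these energies.
This can happen only on a Lebesgue null set, which proves the singularity in (2).
\end{proof}

\section{Spectral type: slow and fast decay}

\begin{proof}[Proof of Theorem~\ref{t:slow}]
Here $A_n\sim n^{1-2\alpha}/(1-2\alpha)$, so Proposition~\ref{p:decay} applies to the sequence of all positive integers.
For almost all $\omega$, the Dirichlet solution thus has the stated asymptotics at $\mu_\omega$-almost all $E\in(-2,2)\setminus\Res$.
This includes every eigenvalue in that set, since eigenvalues are atoms.
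Where $\gamma(E)>0$, the asymptotics make the solution square summable.
The set $\Res\cup\{\gamma=0\}\cup\{-2,2\}$ is finite, and the spectrum outside $[-2,2]$ is discrete.
Hence $\mu_\omega$ is carried by a countable set, and $H_\omega$ has pure point spectrum.

To prove \eqref{e:dyn}, we may assume $l\le n$.
The spectral theorem gives
\[
\langle\delta_n,e^{-itH_\omega}\chi_I(H_\omega)\delta_l\rangle=\int_Ie^{-itE}u(n)u(l)\,\mu_\omega(dE).
\]
By Proposition~\ref{p:average}, the left hand side of \eqref{e:dyn} is therefore at most
\[
C\int_{\Omega\times I}R_nR_l\,d\rho\le C\int_I\EE\big((R_n/R_l)^{-1}\big)\,dE .
\]
Apply Proposition~\ref{p:moment} with $q=-1$ and $W=1$.
The main term is $-\frac12\gamma(E)(A_n-A_l)$.
For any $\epsilon>0$, the errors are at most $\epsilon(A_n-A_l)+C_\epsilon$.
Since $A_n-A_l\ge(n^{1-2\alpha}-l^{1-2\alpha})/(1-2\alpha)$, we obtain \eqref{e:dyn}.
\end{proof}

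\begin{proof}[Proof of Theorem~\ref{t:fast}]
We use a fourth moment bound, as in \cite{kls98}.
Every compact interval $I\subset(-2,2)$ is admissible, and the right hand side of \eqref{e:moment} is bounded.
Taking $q=-4$ and applying Fatou's lemma, we find that almost surely
\[
\liminf_{N\to\infty}\int_IR_N^{-4}\,dE<\infty .
\]
Along a subsequence, the densities in Lemma~\ref{l:carmona} are then bounded in $L^2(I)$.
So $\mu_\omega$ has a square integrable density on the interior of $I$.
Countably many such interiors cover $(-2,2)$.
\end{proof}

\appendix

\section{Hyperbolic maps}\label{a:maps}

Let $\Omega=\{0,1\}^{\mathbb{Z}}$ carry the uniform Bernoulli measure, and put $x(\omega)=\sum_{i\ge0}\omega_i2^{-i-1}$.
Then $x$ is uniformly distributed on $[0,1]$, and almost surely $x(\sigma^n\omega)=2^nx(\omega)\bmod1$ for all $n\ge 0$.
A H\"older function on $[0,1]$ lifts to a H\"older function on $\Omega$.
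The theorems therefore hold for \eqref{e:doubling} and Lebesgue almost all $x$.

For a topologically mixing Anosov diffeomorphism, a Markov partition provides a H\"older coding by a mixing subshift of finite type.
Equilibrium states of H\"older functions are images of Gibbs measures under this coding \cite[Chapters~3 and~4]{bow75}.
So the theorems apply to these systems too, for example to hyperbolic toral automorphisms with Lebesgue measure.

The examples below concern \eqref{e:doubling} with $\alpha=1/2$.

\begin{example}
The functions $\sqrt2\cos(2\pi2^jx)$, $j\ge0$, are orthonormal and have mean zero.
For $f(x)=\lambda\cos2\pi x$ we thus get $S=\lambda^2/2$ and
\[
\gamma(E)=\frac{\lambda^2}{4(4-E^2)} .
\]
For $f(x)=\lambda(2x-1)$ the correlations are $\lambda^22^{-|j|}/3$.
Then $S(t)=\lambda^2/(5-4\cos t)$, and the pure point region is given by $(4-E^2)(9-2E^2)<\lambda^2$.
\end{example}

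The idea of shaping the localized region through the power spectrum of the disorder is due to Izrailev and Krokhin \cite{ik99}, who worked to second order in the coupling and without decay.
At critical decay the resulting mobility edges are exact.

\begin{example}\label{x:edges}
Given $0<E_1<\cdots<E_d<2$, let $p(E)=\prod_i(E^2-E_i^2)$.
Take $\epsilon>0$ so small that $1+\epsilon p>0$ on $[-2,2]$.
As $E^2=2+2\cos2k$, the Fej\'er--Riesz theorem provides finitely many real numbers $\xi_j$, $j\ge0$, with
\[
(4-E^2)(1+\epsilon p(E))=\Big|\sum_j\xi_je^{2ijk}\Big|^2 .
\]
For $f(x)=\sqrt2\sum_j\xi_j\cos(2\pi2^jx)$, the right hand side is $S(2k)$.
By \eqref{e:gamma}, $\gamma=(1+\epsilon p)/2$.
The spectral type alternates between pure point and singular continuous, and it changes exactly at the energies $\pm E_i$.

The choice $\epsilon=0$ corresponds to $f(x)=\sqrt2(\cos2\pi x-\cos4\pi x)$.
Here the spectral measure is singular continuous, with local dimension zero, on all of $(-2,2)\setminus\{0\}$.
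\end{example}

\section{Poisson equations}\label{a:poisson}

This appendix constructs the corrector used in Proposition~\ref{p:moment}.
All constants are independent of the depth $m\ge1$ of the step approximation.

\subsection{Twisted Poisson equation}

For a function $g$ of the symbols $\omega_i$, $i\le m$, define
\begin{equation}\label{e:P}
Pg=\EE(g\circ\sigma\mid\cF_m).
\end{equation}
For $r\ge0$, let $\var_rg$ be the supremum of $|g(\omega)-g(\omega')|$ over pairs that agree in the positions $m-r,\ldots,m$.
We use the two norms
\[
|g|_\vartheta=\|g\|_\infty+\sup_{r\ge0}\vartheta^{-r}\var_rg,\qquad
\|g\|_m=\|g\|_\infty+\sup_{r\ge0}\vartheta^{-r}\var_{2m+r}g .
\]
The norm $\|\cdot\|_m$ is submultiplicative and is dominated by $|\cdot|_\vartheta$.
Moreover, $\|f_m\|_m=\|f_m\|_\infty\le\|f\|_\infty$.

We need two standard facts.
They follow from the Ruelle--Perron--Frobenius theorem for the reversed shift, see \cite[Chapter~1]{bow75} and \cite[Theorem~2.2]{pp90}, and hold for $\vartheta$ close enough to $1$.
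First, the conditional probabilities $\nu(\omega_{m+1}=s\mid\cF_m)$ have versions with finite norm $|\cdot|_\vartheta$.
We use these versions to define $P$.
Second, there is $\theta<1$ such that
\begin{equation}\label{e:gap}
|P^tg-\EE(g)|_\vartheta\le C\theta^t|g|_\vartheta\qquad(t\ge0).
\end{equation}
By stationarity, the constants in both facts do not depend on $m$.

\begin{lemma}\label{l:poisson}
Let $|z|=1$ and $\|g\|_m<\infty$.
If $z\neq1$, the equation $(1-zP)h=g$ is solved by
\begin{equation}\label{e:solution}
h=\frac{\EE(g)}{1-z}+\sum_{t\ge0}z^tP^t\big(g-\EE(g)\big),
\end{equation}
and $\|h\|_m\le(Cm+|1-z|^{-1})\|g\|_m$.
If $z=1$ and $\EE(g)=0$, the series alone is a solution, with $\EE(h)=0$ and $\|h\|_m\le Cm\|g\|_m$.
\end{lemma}

\begin{proof}
The regularity of the conditional probabilities gives
\[
\var_r(Pg)\le\var_{r+1}g+C\vartheta^r\|g\|_\infty .
\]
By iteration, $\var_r(P^tg)\le\var_{r+t}g+C\vartheta^r\|g\|_\infty$ for all $t$.
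Hence $\|P^tg\|_m\le C\|g\|_m$ for all $t$, and $|P^{2m}g|_\vartheta\le C\|g\|_m$.
Use the first bound for $t<2m$, and the second bound together with \eqref{e:gap} for $t\ge2m$.
This yields
\[
\sum_{t\ge0}\|P^t(g-\EE(g))\|_m\le Cm\|g\|_m ,
\]
and the lemma follows.
\end{proof}

\subsection{Higher order correctors}

We now consider trigonometric polynomials $h(\omega,\varphi)=\sum_pg_p(\omega)e_p(\varphi)$, where $e_p(\varphi)=e^{ip\varphi}$, with the norm $\|h\|_m=\sum_p\|g_p\|_m$.
The operator $P$ acts on the coefficients.
The operator $K_v$ from \eqref{e:K} acts on the variable $\varphi$.
We write $\langle\cdot\rangle$ for the mean over $\varphi$, and put $F=f_m/\sin k$.

\begin{lemma}\label{l:corrector}
Let $I$ be admissible and $Q>0$.
There are $c,C>0$ with the following property.
For $E\in I$, $|q|\le Q$ and $0\le a\le c/m$, there exist a real trigonometric polynomial $h_a$ of degree at most $J$, with $\cF_m$-measurable coefficients, and a real number $\Lambda(a)$, such that
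\begin{gather}
|h_a-1|+|\partial_\varphi h_a|\le Cam,\qquad|h_a-h_{a'}|\le Cm|a-a'|,\label{e:hbounds}\\
|K_{aF}Ph_a-\Lambda(a)h_a|\le C(am)^{J+1}.\label{e:eigen}
\end{gather}
If $q=-2$ or $J=1$, then $\Lambda(a)=1$. If $J\ge2$, then
\begin{equation}\label{e:Lambda}
\Lambda(a)=1+\frac{q(q+2)}{16}\,\frac{S_m(2k)}{\sin^2k}\,a^2+O(a^3m^3).
\end{equation}
\end{lemma}

\begin{proof}
Put $s=q/2$ and $\tau=e^{2ik}$.
For $|v|<1$, equations \eqref{e:jac} and \eqref{e:K} give
\begin{equation}\label{e:Kep}
K_ve_p=\tau^pe_p\,(1+vb)^{s+p}(1+v\bar b)^{s-p}.
\end{equation}
On trigonometric polynomials we can thus expand $K_v=\sum_{i\ge0}v^iK^{(i)}$.
Here $K^{(0)}e_p=\tau^pe_p$, and $K^{(i)}$ raises the degree by at most $i$.

\medskip
\noindent{\sc Part 1 (Construction).}
Set $h^{(0)}=1$.
For $1\le j\le J$, define numbers $\Lambda_j$ and polynomials $h^{(j)}$ recursively by
\begin{gather}
\Lambda_j=\sum_{i=1}^j\EE\big\langle F^iK^{(i)}Ph^{(j-i)}\big\rangle,\label{e:Lj}\\
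(1-K^{(0)}P)h^{(j)}=\sum_{i=1}^j\big(F^iK^{(i)}P-\Lambda_i\big)h^{(j-i)},\qquad\EE\langle h^{(j)}\rangle=0.\label{e:hj}
\end{gather}
The right hand side of the first equation in \eqref{e:hj} has degree at most $j$.
For the coefficient of $e_p$, this is the equation of Lemma~\ref{l:poisson} with $z=\tau^p$.
If $1\le|p|\le J$, then $|1-\tau^p|$ is bounded below, because $I$ is admissible.
If $p=0$, the right hand side has expectation zero, by \eqref{e:Lj} and the normalization of the earlier polynomials.

So \eqref{e:hj} has a solution of degree at most $j$.
It is real, since \eqref{e:solution} respects complex conjugation.
By induction,
\[
\|h^{(j)}\|_m\le Cm^j,\qquad|\Lambda_j|\le Cm^{j-1}.
\]
Let
\[
h_a=\sum_{j=0}^Ja^jh^{(j)},\qquad\Lambda(a)=1+\sum_{j=1}^Ja^j\Lambda_j .
\]
The bounds \eqref{e:hbounds} follow at once.
Equation \eqref{e:hj} says that the Taylor coefficients of $K_{aF}Ph_a-\Lambda(a)h_a$ in $a$ vanish up to order $J$.
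Taylor's theorem for \eqref{e:Kep} and the bounds above show that the remainder is $O((am)^{J+1})$.
This is \eqref{e:eigen}.

\medskip
\noindent{\sc Part 2 (The exponent $q=-2$).}
In this case \eqref{e:jac} shows that $K_vh=\Phi_v'\cdot h\circ\Phi_v$.
Hence $\langle K_vh\rangle=\langle h\rangle$ for every $v$, and so $\langle K^{(i)}h\rangle=0$ for all $i\ge1$.
Since $F$ does not depend on $\varphi$, every $\Lambda_j$ in \eqref{e:Lj} is zero.

\medskip
\noindent{\sc Part 3 (The first two orders).}
Recall that $b=\frac i2(1-e_{-1})$. From \eqref{e:Kep} we compute
\[
K^{(1)}1=\frac{is}2(e_1-e_{-1}),\qquad
\langle K^{(1)}e_1\rangle=-\frac i2(s+1)\tau,\qquad
\langle K^{(2)}1\rangle=\frac{s(s+1)}4 .
\]
The first identity gives $\Lambda_1=0$, which settles the case $J=1$.
It also gives $h^{(1)}=2\re\big(\frac{is}2\,g\,e_1\big)$, where $g$ is the solution \eqref{e:solution} of $(1-\tau P)g=F$.
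For $J\ge2$, substitution in \eqref{e:Lj} yields
\[
\Lambda_2=\frac{s(s+1)}4\Big(\EE(F^2)+2\re\big(\tau\,\EE(F\,Pg)\big)\Big).
\]
Because $F$ is $\cF_m$-measurable,
\[
\tau\,\EE(F\,Pg)=\frac{\tau}{1-\tau}\,\EE(F)^2+\sum_{t\ge1}\tau^t\Cov(F,F\circ\sigma^t).
\]
Finally, $2\re\big(\tau/(1-\tau)\big)=-1$. We conclude that
\[
\Lambda_2=\frac{s(s+1)}4\sum_{t\in\mathbb{Z}}\tau^t\Cov(F,F\circ\sigma^t)=\frac{q(q+2)}{16}\,\frac{S_m(2k)}{\sin^2k},
\]
which proves \eqref{e:Lambda}.
\end{proof}

\end{document}
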